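\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{A short proof of sensitivity to switching rates\\ in stochastically switched ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a linear ODE whose matrix alternates between two values at exponential times. Lawley, Mattingly, and Reed showed that the solution can go to infinity at an intermediate switching rate although both matrices and all their averages are Hurwitz, so that it goes to zero for slow and for fast switching. They also showed that in higher dimensions there can be arbitrarily many such transitions. We give a short proof of these results, with the same planar matrices and with explicit constants. Blowup follows from one elementary integral estimate, applied once per switch. Stability for slow and for fast switching follows from one lemma on quadratic forms. No invariant density, ergodic theorem, or averaging theorem is used.
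\end{abstract}

\section{Introduction}\label{intro}

Let $X_t\in\R^d$ solve $\dot X_t=A_{I_t}X_t$, where $I_t$ is a Markov chain with finitely many states and each $A_i$ is a real $d\times d$ matrix. We are interested in how the large time behavior of $X_t$ depends on the rate at which $I_t$ jumps.

In \cite{BLMZ}, Bena\"im, Le Borgne, Malrieu, and Zitt showed that switching between two planar Hurwitz matrices (matrices whose eigenvalues lie in the open left half-plane) can send $\|X_t\|$ to infinity if some average of the two has a positive eigenvalue. In \cite{LMR}, Lawley, Mattingly, and Reed showed that this can happen even if every average is Hurwitz, and that stability can be lost and regained any number of times as the rate increases. To prove blowup, they solve a singular stationary equation for the angle of $X_t$, compare the two resulting densities, and apply Birkhoff's ergodic theorem. To prove stability, they use a law of large numbers for the number of jumps when switching is slow, and Kurtz's random Trotter formula when it is fast.

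In this paper, we prove their main result, stated below as Examples \ref{one} and \ref{many}, without studying the angle. The idea is that, after a scalar factor is removed, each of their two planar flows freezes one coordinate and moves the other linearly in time. The new value of the moving coordinate is small only if the holding time falls near one particular number, which is unlikely. This gives a geometrically decaying bound on the moment of order $-1/2$, and blowup follows. The matrices, and the block construction that produces many transitions, are those of \cite{LMR}, but no result of that paper is used.

We next describe related work and the origin of our tools. The survey \cite{Malrieu} presents the invariant density proof of \cite{LMR}, and \cite{Lagasquie} applies that method to a different pair of matrices. A three-dimensional cooperative example is obtained in \cite{MS} from a high frequency expansion of the invariant measure. Up to signs, the recursion (\ref{recursion}) below is a discrete Schr\"odinger equation with an exponentially distributed potential. Its exponential growth can be deduced from Furstenberg's theorem \cite{Furstenberg}, and Lyapunov exponents for such potentials are computed explicitly in \cite{MTW}. We need neither result. Our estimate is instead a simple instance of the fractional moment method of Aizenman and Molchanov \cite{AM}. The quadratic criterion in Lemma \ref{quadratic} is classical (see \cite{FLJC}), and the correction used for fast switching is the perturbed Lyapunov function of \cite{BP}. Our contribution is the short route to the examples that these tools provide.

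Section \ref{stability} treats slow and fast switching for general matrices. Section \ref{medium} constructs the examples, and their proof is complete at the end of Section \ref{manysection}. The density computation in \cite{LMR} also gives a further fact, that a certain growth rate is positive at every switching rate. The examples do not need this, but we recover it in Section \ref{every} by a reflection argument.

We end the introduction with notation. Let $Q$ be an irreducible generator on a finite set $E$, with invariant probability vector $\pi$. For a switching rate $r>0$, the chain $I_t$ has generator $rQ$, and the average matrix is $\bar A=\sum_{i\in E}\pi_iA_i$. The law of $(X_0,I_0)$ is given in advance, and no moment assumption is made on it. The generator of $(X_t,I_t)$ is
\begin{equation*}
\mathcal{L}V(x,i)=\langle A_ix,\nabla_xV(x,i)\rangle+r\sum_{j\in E}Q_{ij}V(x,j).
\end{equation*}
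Norms are Euclidean. With $\Lambda=\max_i\|A_i\|$, Gronwall's inequality gives
\begin{equation}\label{gronwall}
\|X_t\|\le e^{\Lambda|t-s|}\|X_s\|\qquad(s,t\ge0).
\end{equation}

\section{Stability for slow and fast switching}\label{stability}

\begin{lemma}\label{quadratic}
Suppose there are symmetric positive definite matrices $\{P_i\}_{i\in E}$ for which every
\begin{equation*}
M_i:=A_i^TP_i+P_iA_i+r\sum_{j\in E}Q_{ij}P_j
\end{equation*}
is negative definite. Then $\|X_t\|\to0$ almost surely as $t\to\infty$.
\end{lemma}

\begin{proof}
By conditioning, we may take $(X_0,I_0)$ to be deterministic. For $V(x,i)=x^TP_ix$ we have $\mathcal{L}V(x,i)=x^TM_ix\le-\delta\|x\|^2$ for some $\delta>0$. Dynkin's formula, which applies by (\ref{gronwall}), gives
\begin{equation*}
0\le\E V(X_t,I_t)\le V(X_0,I_0)-\delta\,\E\int_0^t\|X_s\|^2\,ds.
\end{equation*}
Thus $\int_0^\infty\|X_s\|^2ds<\infty$ almost surely, and by (\ref{gronwall}), $\|X_t\|^2\le e^{2\Lambda}\int_t^{t+1}\|X_s\|^2ds\to0$.
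\end{proof}

\begin{theorem}[slow and fast switching]\label{slowfast}
If every $A_i$ is Hurwitz, then $\|X_t\|\to0$ almost surely for all sufficiently small $r$. If $\bar A$ is Hurwitz, then $\|X_t\|\to0$ almost surely for all sufficiently large $r$.
\end{theorem}

\begin{proof}
For a Hurwitz matrix $A$, the matrix $P(A)=\int_0^\infty e^{A^Tt}e^{At}dt$ is symmetric, positive definite, and satisfies $A^TP(A)+P(A)A=-\Id$. For the first claim, take $P_i=P(A_i)$ in Lemma \ref{quadratic}. Then $M_i=-\Id+O(r)$.

For the second, let $P=P(\bar A)$ and $H_i=A_i^TP+PA_i+\Id$, so that $\sum_i\pi_iH_i=0$. Since $Q$ is irreducible, its range is $\{h:\sum_i\pi_ih_i=0\}$. Solving entry by entry, we find symmetric matrices $R_j$ with $\sum_jQ_{ij}R_j=-H_i$. Take $P_i=P+R_i/r$, which is positive definite for large $r$. The rows of $Q$ sum to zero, so $M_i=-\Id+(A_i^TR_i+R_iA_i)/r$, which is negative definite for large $r$.
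\end{proof}

\section{Medium switching can cause blowup}\label{medium}

Throughout this section, $E=\{0,1\}$, $Q=\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$, and $X_0\ne0$ almost surely. The holding times $\tau_1,\tau_2,\dots$ of $I_t$ are then independent exponential variables of rate $r$, independent of $(X_0,I_0)$. We write $T_n=\tau_1+\dots+\tau_n$ and $T_0=0$.

\begin{example}\label{one}
There are matrices $A_0,A_1\in\R^{2\times2}$ and numbers $0<a<b$ with the following properties.
\begin{enumerate}
\item Both $A_0$ and $A_1$ are Hurwitz.
\item Every convex combination of them, and in particular $\bar A$, is Hurwitz.
\item For every $r\notin(a,b)$, almost surely $\|X_t\|\to0$.
\item For some $r\in(a,b)$, almost surely $\|X_t\|\to\infty$.
\end{enumerate}
\end{example}

Following \cite{LMR}, for $\alpha,c>0$ we let
\begin{equation}\label{matrices}
A_0=\begin{pmatrix}-\alpha&c\\0&-\alpha\end{pmatrix},\qquad
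A_1=\begin{pmatrix}-\alpha&0\\-c&-\alpha\end{pmatrix}.
\end{equation}
For $p\in[0,1]$, the eigenvalues of $pA_0+(1-p)A_1$ are $-\alpha\pm ic\sqrt{p(1-p)}$. This gives the first two properties, and Theorem \ref{slowfast} gives the third. The fourth holds whenever $c>36\alpha$, by the next lemma. In particular, the common real part $-\alpha$ of the eigenvalues can be any negative number.

\begin{lemma}\label{blowup}
If $\alpha\le r<c/36$, then $\|X_t\|\to\infty$ almost surely as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\tau$ be exponential with rate $r$, and let $w\in\R$. Since $\alpha\le r$, we have $\E e^{\alpha\tau/2}\le2$ and $e^{\alpha s/2}re^{-rs}\le r$ for $s\ge0$. Splitting according to whether $|\tau-w|\le1/r$ gives
\begin{equation}\label{key}
\E\big[e^{\alpha\tau/2}|\tau-w|^{-1/2}\big]\le r\int_{-1/r}^{1/r}|s|^{-1/2}\,ds+2\sqrt r=6\sqrt r.
\end{equation}

The process $Y_t=e^{\alpha t}X_t$, with coordinates $(x,y)$, satisfies
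\begin{equation}\label{shears}
(\dot x,\dot y)=(cy,0)\ \text{ in state }0,\qquad(\dot x,\dot y)=(0,-cx)\ \text{ in state }1.
\end{equation}
For $n\ge1$, let $u_n$ be the value of the coordinate that is frozen on $[T_{n-1},T_n]$, and let $u_0$ be the initial value of the coordinate that moves first. The coordinates exchange roles at each switch, so
\begin{equation}\label{recursion}
u_{n+1}=u_{n-1}\pm c\tau_nu_n\qquad(n\ge1),
\end{equation}
with the sign determined by $I_0$ and $n$. Hence $u_{n+1}$ is measurable with respect to $\mathcal F_n=\sigma(X_0,I_0,\tau_1,\dots,\tau_n)$. Since $(u_0,u_1)\ne0$ and each $\tau_n$ has a density, induction shows that almost surely $u_n\ne0$ for all $n\ge2$.

For $n\ge1$, put $W_n=e^{\alpha T_n/2}|u_{n+1}|^{-1/2}$. For $n\ge2$, Equation (\ref{recursion}) gives
\begin{equation*}
W_n=W_{n-1}\,c^{-1/2}e^{\alpha\tau_n/2}|\tau_n-w_n|^{-1/2},\qquad w_n=\mp\frac{u_{n-1}}{cu_n}.
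\end{equation*}
Both $W_{n-1}$ and $w_n$ are $\mathcal F_{n-1}$-measurable. So by (\ref{key}), $\E[W_n\mid\mathcal F_{n-1}]\le\rho W_{n-1}$, where $\rho=6\sqrt{r/c}<1$.

On $[T_n,T_{n+1}]$ one coordinate of $Y_t$ equals $u_{n+1}$, and so
\begin{equation*}
Z_n:=\sup_{T_n\le t\le T_{n+1}}\|X_t\|^{-1/2}\le e^{\alpha\tau_{n+1}/2}W_n.
\end{equation*}
Therefore $\E\big[\sum_{n\ge1}Z_n\mid\mathcal F_1\big]\le2W_1/(1-\rho)<\infty$ almost surely. It follows that $Z_n\to0$ almost surely, which is the claim.
\end{proof}

\begin{rem}\label{explicit}
The numbers $a$ and $b$ can also be made explicit. Let $\beta$ be the positive root of $4\beta(r+\beta)^2=c^2r$, put $q=\sqrt{\beta r}$, and take
\begin{equation*}
P_0=\begin{pmatrix}r&q\\q&r+2\beta\end{pmatrix},\qquad
P_1=\begin{pmatrix}r+2\beta&-q\\-q&r\end{pmatrix}.
\end{equation*}
Both have determinant $r(r+\beta)$ and are positive definite. Using $cr=2q(r+\beta)$ and $cq=2\beta(r+\beta)$, one finds $M_i=2(\beta-\alpha)P_i$. So Lemma \ref{quadratic} applies whenever $\beta<\alpha$, that is, whenever $c^2r<4\alpha(r+\alpha)^2$. For instance, if $\alpha=1$ and $c=40$, then $\|X_t\|\to0$ for $r\notin(1/400,400)$, while $\|X_t\|\to\infty$ for $r=1$.
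\end{rem}

\subsection{Any number of transitions}\label{manysection}

Rescaled copies of the planar system are unstable at rescaled rates, so placing them side by side produces many transitions.

\begin{example}\label{many}
Let $k\ge1$ and let the law of $(X_0,I_0)$ on $\R^{2k}\times E$ be given. There are matrices $A_0,A_1\in\R^{2k\times2k}$ and numbers $0<a_1<b_1<\dots<a_k<b_k$ with the following properties.
\begin{enumerate}
\item Both $A_0$ and $A_1$ are Hurwitz.
\item Every convex combination of them, and in particular $\bar A$, is Hurwitz.
\item For every $r\notin\bigcup_{j=1}^k(a_j,b_j)$, almost surely $\|X_t\|\to0$.
\item Each $(a_j,b_j)$ contains a rate $r$ for which almost surely $\|X_t\|\to\infty$.
\end{enumerate}
\end{example}

Let $B_0,B_1$ be planar matrices as in Example \ref{one}, with interval $(a,b)$ and with blowup at the rate $r_*\in(a,b)$. Choose $N>b/a$ and set
\begin{equation*}
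A_i=\operatorname{diag}(NB_i,N^2B_i,\dots,N^kB_i),\qquad(a_j,b_j)=(N^ja,N^jb).
\end{equation*}
The first two properties hold block by block, and $b_j<a_{j+1}$. At rate $r$, the $j$th block of $X_t$ is the planar process at rate $r/N^j$, run $N^j$ times faster. It therefore goes to zero if $r\notin(a_j,b_j)$, and it goes to infinity if $r=N^jr_*$, provided that it does not start at zero. This proves the remaining two properties, with the same matrices, for every initial law under which all $k$ blocks of $X_0$ are almost surely nonzero.

A block that starts at zero stays there, so a general law requires a change of basis. Let $O$ be a uniformly distributed orthogonal matrix, independent of $X_0$. For each fixed $x\ne0$, the vector $Ox$ is uniform on a sphere and almost surely has no zero coordinate. By Fubini's theorem, there is a deterministic orthogonal $O$ for which $OX_0$ almost surely has no zero coordinate. Now replace $A_i$ by $O^TA_iO$. Then $OX_t$ solves the block system and has the same norm as $X_t$, which completes the proof.

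\subsection{The growth rate at every switching rate}\label{every}

Lemma \ref{blowup} requires $r/c$ to be small. The following complement, proved in \cite{LMR} from the invariant density, shows that any value of $r/c$ gives blowup once $\alpha/c$ is small enough.

\begin{theorem}\label{allrates}
There is a function $G:(0,\infty)\to(0,\infty)$ such that, for the matrices (\ref{matrices}) and all $\alpha,c,r>0$, almost surely $t^{-1}\log\|X_t\|\to cG(r/c)-\alpha$.
\end{theorem}

\begin{proof}
After rescaling time we may take $c=1$. We must show that, for the solution $Y_t$ of (\ref{shears}), $t^{-1}\log\|Y_t\|$ converges to a positive constant depending only on $r$. The rotation $(x,y)\mapsto(y,-x)$ exchanges the two vector fields in (\ref{shears}), so we may assume that $Y_0$ lies in the quadrant $x\ge0$, $y>0$.

In this quadrant, $Y_t$ moves right in state $0$ and down in state $1$. A stay of length at least $1$ in state $0$ leaves $x\ge y$. If the next stay also has length at least $1$, then $Y_t$ reaches the horizontal axis. Disjoint pairs of stays have this property independently, each with probability $e^{-2r}$, so the hitting time has finite mean by Wald's identity. Almost surely the axis is reached in state $1$, at a point $(w,0)$ with $w>0$. This is the rotated version of starting from $(0,w)$ in state $0$.

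Let $D$ and $(\xi,0)$ be the hitting time and hitting point for the process started from $(0,1)$ in state $0$, and note that $|\log\xi|\le D$. Let $S_1<S_2<\cdots$ be the times at which $Y_t$ reaches the successive half-axes. By the strong Markov property and linearity, the pairs $(S_{n+1}-S_n,\|Y_{S_{n+1}}\|/\|Y_{S_n}\|)$ are independent copies of $(D,\xi)$. Since $\log\|Y_t\|$ is Lipschitz in $t$, the strong law of large numbers gives
\begin{equation*}
\frac1t\log\|Y_t\|\to G(r):=\frac{\E\log\xi}{\E D}\quad\text{almost surely.}
\end{equation*}

It remains to show that $\E\log\xi>0$. A path that starts from $(0,v)$ in state $0$ and ends at $(w,0)$ is a staircase through points $(x_0,y_0),(x_1,y_0),(x_1,y_1),\dots,(x_n,y_n)$, where
\begin{equation}\label{stairs}
0=x_0<x_1<\dots<x_n=w,\qquad v=y_0>y_1>\dots>y_n=0.
\end{equation}
Its $j$th horizontal and vertical segments take times $s_j=(x_j-x_{j-1})/y_{j-1}$ and $t_j=(y_{j-1}-y_j)/x_j$. Write $\Delta=\sum_{j=1}^n(s_j+t_j)$. The first $2n-1$ of these times are complete holding times, and the last holding time exceeds $t_n$. So the staircase has probability element $r^{2n-1}e^{-r\Delta}\,ds_1\,dt_1\cdots dt_{n-1}\,ds_n$. The change of variables to $x_1,y_1,\dots,y_{n-1},x_n$ is triangular, with $\partial s_j/\partial x_j=1/y_{j-1}$ and $\partial t_j/\partial y_j=-1/x_j$. Hence $w$ has density $K(v,w)/v$, where
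\begin{equation*}
K(v,w)=\sum_{n\ge1}r^{2n-1}\int e^{-r\Delta}\prod_{j=1}^{n-1}\frac{dx_j\,dy_j}{x_jy_j}
\end{equation*}
and the $n$th integral is over (\ref{stairs}).

Reflecting the staircase in the diagonal, $(x_j,y_j)\mapsto(y_{n-j},x_{n-j})$, exchanges $v$ and $w$ and preserves both $\Delta$ and the measure. Thus $K(v,w)=K(w,v)$. Dilations also preserve $\Delta$ and the measure, so $K(z,1)=K(1,1/z)$. The density $f(z)=K(1,z)$ of $\xi$ therefore satisfies $f(z)=f(1/z)$. Substituting $z\mapsto1/z$ on $(0,1)$, we conclude that
\begin{equation*}
\E\log\xi=\int_1^\infty(1-z^{-2})f(z)\log z\,dz>0.\qedhere
\end{equation*}
\end{proof}

\section{Conclusions}

The sensitivity to switching rates found in \cite{LMR} can be proved without computing an invariant measure. Quadratic forms give stability at both ends of the range of rates, and the single inequality (\ref{key}) gives blowup in between. Both arguments yield explicit rates. As in \cite{LMR}, the dimension grows with the number of transitions. Whether two planar matrices can produce several intervals of instability, as asked in \cite{Malrieu}, is not addressed here.

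\end{document}
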